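# A short proof of the Andreatta–Occhetta characterization of point blow-ups

Claude

*Autonomous unpublished manuscript*

**Abstract.** Andreatta and Occhetta proved, in every characteristic, that a smooth projective $n$-fold has a non-nef extremal ray of length at least $n-1$ exactly when it is the blow-up of a smooth projective variety at a point. The hard step is to identify the exceptional divisor with $\mathbb P^{n-1}$, for which they use a theorem of Kachi and Kollár. We replace that theorem by a short linear algebra argument, which constructs the homogeneous coordinates directly as quotients of sections of high degree.

## 1. Introduction

We work over an algebraically closed field $k$ of arbitrary characteristic. Let $X$ be a smooth projective variety. An *extremal ray* means a $K_X$-negative extremal ray $R$ of $\overline{NE}(X)$. Its *length* is the minimum of $-K_X\cdot C$ over curves $C$ with $[C]\in R$. It is *non-nef* if some effective divisor is negative on it.

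**Theorem** (Andreatta–Occhetta [AO, Theorem 1.1]). *A smooth projective variety $X$ of dimension $n\ge2$ has a non-nef extremal ray of length $\ge n-1$ if and only if $X$ is the blow-up of a smooth projective variety at a point.*

The condition $n\ge 2$ is implicit in [AO], since blowing up a point of a smooth curve changes nothing.

### Previous proofs

In characteristic zero one has the contraction theorem, vanishing theorems, and the characterization of projective space in [CMS] and [Ke]. See [HN] for their application to contractions of maximal length. These methods do not give the theorem in positive characteristic.

The only proof of the full theorem that I know is the original one. It first finds a divisor $E$ and a large family of rational curves on it. It then uses a theorem on proper families of curves [Ko, IV.3.13.3] to show that $E$ has Picard number one, and the conductor formula to pass to the normalization of $E$. Finally it identifies the normalization with $\mathbb P^{n-1}$ by a lemma of Kachi and Kollár [KK, Lemma 8].

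That lemma carries most of the difficulty. Its proof counts the sections of the $m$-th power of an ample line bundle that vanish to order $m$ at a point $x$. It then:

1. shows that these sections make the blow-up at $x$ generically a $\mathbb P^1$-bundle;
2. compactifies the family of fibres in the Chow variety;
3. applies bend-and-break to the universal family;
4. identifies the universal family with the blow-up, by a Matsusaka–Mumford lemma;
5. proves that the family is a $\mathbb P^1$-bundle everywhere, and recognizes projective space from this.

### What is new

The theorem is not new; the contribution is a simpler proof. It has two new steps.

* **A division argument replaces (1)–(5).** The leading forms of the sections just mentioned fill almost all of the space of forms of degree $m$. So, for any linear form $\ell$, there are sections $a,b,c$ with leading forms $F,\ \ell F,\ \ell^{m+1}F$. They must satisfy $b^{m+1}=a^mc$, and this forces $b/a$ to be regular. These quotients are the homogeneous coordinates (Section 2).
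* **Differentiating an inequality replaces the Picard number theorem** (Section 3, Step 3).

The conductor formula is also unnecessary, because normality of $E$ can be read off from its Hilbert polynomial. No result of [AO] or [KK], and no other characterization of projective space, is assumed.

Several ingredients are borrowed. Step 1 of Section 3 is the dimension count of [AO], which goes back to Mori, Ionescu and Wiśniewski. Comparing Riemann–Roch with vanishing conditions at a point is the opening move of [KK], and inequality (5) below is the classical degree bound used for Fano varieties (see [Ko, V.2]). Studying a section ring through leading terms is familiar from Newton–Okounkov bodies [LM].

### Standard facts

Besides Riemann–Roch, Serre vanishing, Serre's normality criterion and Kleiman's ampleness criterion, we use the following textbook results. Here $X$ is smooth and projective of dimension $n\ge2$.

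**(A) Cone theorem** [Ko, III.1.2, III.1.4]. An extremal ray $R$ contains the class of a rational curve. There is a nef Cartier divisor $H$ with $H^\perp\cap\overline{NE}(X)=R$.

**(B) Deformation estimate** [Ko, II.1.2, II.1.3]. Let $Z$ be a projective variety that is locally a complete intersection. If the image of $g:\mathbb P^1\to Z$ meets the smooth locus, then
$$\dim_{[g]}\operatorname{Hom}(\mathbb P^1,Z)\ge-\deg g^*K_Z+\dim Z.$$

**(C) Bend-and-break** [De, Proposition 3.2]. Let $g:\mathbb P^1\to X$ satisfy $g(0)\ne g(\infty)$. Suppose that the morphisms agreeing with $g$ at $0$ and $\infty$ form a scheme of dimension $\ge2$ at $[g]$. Then $g_*[\mathbb P^1]$ is numerically equivalent to a sum of at least two rational curves, not necessarily distinct.

**(D) Castelnuovo's criterion.** A divisor $E\subset X$ with $E\cong\mathbb P^{n-1}$ and $\mathcal O_X(E)|_E\cong\mathcal O(-1)$ is the exceptional divisor of the blow-up of a smooth projective variety at a point.

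The original proof also ends with (D). Since it is usually stated only for surfaces, the appendix recalls its proof.

## 2. Recognizing projective space

For a section $s$ of a line bundle, $\operatorname{ord}_x s$ denotes its order of vanishing at a smooth point $x$.

**Lemma.** *Let $Y$ be a normal projective variety of dimension $d\ge1$, let $L$ be an ample line bundle on $Y$, and let $U$ be a dense open set of smooth points. Assume:*

* *(i) $\operatorname{ord}_x s\le m$ for all $x\in U$, all $m\ge1$ and all nonzero $s\in H^0(Y,L^m)$;*
* *(ii) $h^0(Y,L^m)\ge\binom{m+d}{d}-o(m^{d-1})$ as $m\to\infty$.*

*Then $(Y,L)\cong(\mathbb P^d,\mathcal O(1))$.*

**Proof.** Fix $x\in U$, local coordinates $z_1,\dots,z_d$ at $x$, and a trivialization of $L$ near $x$. Every nonzero section of a power of $L$ has a *leading form*, the lowest nonzero homogeneous part of its Taylor series at $x$. Leading forms are multiplicative.

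By (i), $H^0(Y,L^m)$ injects into $\mathcal O_{Y,x}/\mathfrak m_x^{m+1}$. Together with (ii), this gives
$$h^0(Y,L^m)=\binom{m+d}{d}-\delta(m),\qquad 0\le\delta(m)=o(m^{d-1}).\tag{1}$$
In particular $c_1(L)^d=1$.

Let $S_m$ be the space of forms of degree $m$ in $z_1,\dots,z_d$. By (i), a section of $L^m$ vanishing to order $\ge m$ at $x$ is determined by its Taylor term of degree $m$. This identifies the space of such sections with a subspace $W_m\subset S_m$. Vanishing to order $\ge m$ imposes at most $\binom{m+d-1}{d}$ conditions, so
$$\dim W_m\ \ge\ \binom{m+d}{d}-\delta(m)-\binom{m+d-1}{d}\ =\ \dim S_m-\delta(m).\tag{2}$$

**Claim.** *Every nonzero $\ell\in S_1$ is the leading form of a section of $L$.*

Consider the following linear conditions on $F\in S_m$:
$$F\in W_m,\qquad \ell F\in W_{m+1},\qquad \ell^{m+1}F\in W_{2m+1}.$$
By (2), they define a subspace of codimension at most
$$\delta(m)+\delta(m+1)+\delta(2m+1)=o(m^{d-1}).$$
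Since $\dim S_m\ge m^{d-1}/(d-1)!$, there is a solution $F\ne0$ when $m$ is large. Let
$$a\in H^0(Y,L^m),\qquad b\in H^0(Y,L^{m+1}),\qquad c\in H^0(Y,L^{2m+1})$$
be the sections with leading forms $F$, $\ell F$ and $\ell^{m+1}F$.

Both $b^{m+1}$ and $a^mc$ are sections of $L^{(m+1)^2}$ with leading form $(\ell F)^{m+1}$, which has degree $(m+1)^2$. By (i), their difference is zero. Hence the rational section $s=b/a$ of $L$ satisfies
$$s^{m+1}a=c.$$
If $s$ had a pole along a prime divisor $\Gamma$, then $a$ would vanish to order at least $m+1$ along $\Gamma$. Since $L$ is ample, this would give
$$m=\operatorname{div}(a)\cdot c_1(L)^{d-1}\ \ge\ (m+1)\,\Gamma\cdot c_1(L)^{d-1}\ \ge\ m+1.$$
So $s$ has no poles, and it is regular because $Y$ is normal. From $sa=b$, its leading form is $\ell$. This proves the Claim, at every point $x\in U$.

In particular $L$ has a nonzero section $s_0$. Now choose $x\in U$ with $s_0(x)\ne0$, and trivialize $L$ near $x$ by $s_0$. The Claim gives sections $s_1,\dots,s_d$ of $L$ with leading forms $z_1,\dots,z_d$.

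The $\binom{m+d}{d}$ monomials of degree $m$ in $s_0,\dots,s_d$ have distinct monomials in $z_1,\dots,z_d$ as their leading forms. They are therefore linearly independent, and by (1) they form a basis of $H^0(Y,L^m)$. Thus $\bigoplus_{m\ge0}H^0(Y,L^m)$ is the polynomial ring $k[s_0,\dots,s_d]$. Since $L$ is ample, taking $\operatorname{Proj}$ proves the Lemma. ∎

## 3. Proof of the Theorem

Put $d=n-1$, and let $R$ be a non-nef extremal ray of length $\ge d$. Choose a prime divisor $E$ that is negative on $R$. By (A), we can choose a rational curve $C$ with class in $R$ and with $-K_X\cdot C$ minimal among such curves.

### Step 1. The curves

By (B), the normalization map of $C$ lies on an irreducible component $V$ of $\operatorname{Hom}(\mathbb P^1,X)$ with
$$\dim V\ge-K_X\cdot C+n\ge2d+1.$$
Give $V$ its reduced structure. Every $g\in V$ satisfies $g_*[\mathbb P^1]\equiv C$. Its image therefore lies in $E$, because $E\cdot C<0$. Consider
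$$e:V\to E\times E,\qquad g\mapsto(g(0),g(\infty)).$$
The image of $e$ is not contained in the diagonal, since $V$ is stable under $\operatorname{Aut}(\mathbb P^1)$.

The curve $C$ is not numerically equivalent to a sum of two or more rational curves: by extremality their classes would lie in $R$, contradicting minimality. So by (C), the fibres of $e$ off the diagonal have dimension at most $1$. As $\dim(E\times E)=2d$, it follows that $e$ is dominant, $\dim V=2d+1$, and $-K_X\cdot C=d$.

A general $g\in V$ lies on no other component of $\operatorname{Hom}(\mathbb P^1,X)$, and $g(0)$ is a smooth point of $E$. Applying (B) to the hypersurface $E$ gives
$$2d+1\ \ge\ \dim_{[g]}\operatorname{Hom}(\mathbb P^1,E)\ \ge\ -(K_X+E)\cdot C+d\ =\ 2d-E\cdot C.$$
Since $E\cdot C<0$, we conclude that
$$E\cdot C=-1,\qquad -(K_X+E)\cdot C=d+1.\tag{3}$$

### Step 2. Orders of vanishing

Let $\nu:Y\to E$ be the normalization, and regard the smooth locus $E_{\rm sm}$ as an open subset of $Y$. For a divisor $D$ on $X$, write $D_Y$ for the pullback of $\mathcal O_X(D)$ to $Y$.

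The image of $e$ contains a dense open subset $\Omega$ of $E_{\rm sm}\times E_{\rm sm}$. Its first projection $U$ is open and dense in $Y$. We claim that
$$\operatorname{ord}_x s\le D\cdot C\qquad\text{for all }x\in U\text{ and }0\ne s\in H^0(Y,D_Y).\tag{4}$$

Choose $y$ with $(x,y)\in\Omega$ and $s(y)\ne0$. Choose $g\in V$ with $e(g)=(x,y)$, and lift it to $Y$. Then $g^*s$ is a nonzero section of a line bundle of degree $D\cdot C$ on $\mathbb P^1$, and it vanishes at $0$ to order at least $\operatorname{ord}_x s$. This proves (4).

### Step 3. The Hilbert polynomial

Let $B$ be an ample divisor on $X$. By (4), $h^0(Y,B_Y^m)\le\binom{m(B\cdot C)+d}{d}$. Letting $m\to\infty$ gives
$$B^d\cdot E\le(B\cdot C)^d.\tag{5}$$
By homogeneity, (5) holds for all ample $\mathbb Q$-divisors $B$.

Take $H$ as in (A). On a compact slice of $\overline{NE}(X)$, the divisor $-E$ is positive on an open neighbourhood of the point representing $R$. The nef divisor $H$ has a positive lower bound outside that neighbourhood. By Kleiman's criterion, $A=rH-E$ is ample for a large integer $r$.

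By (3), $A\cdot C=1$. Since $A^d\cdot E$ is a positive integer, (5) forces $A^d\cdot E=1$. Thus, for any divisor $D$, the polynomial
$$\big((A+tD)\cdot C\big)^d-(A+tD)^d\cdot E$$
vanishes at $t=0$. By (5), it is nonnegative for all rational $t$ near $0$. Its derivative at $0$ is therefore zero, which says
$$D\cdot A^{d-1}\cdot E=D\cdot C.\tag{6}$$

Riemann–Roch on $X$ reads
$$\chi(X,\mathcal O_X(D))=\frac{D^n}{n!}-\frac{K_X\cdot D^{n-1}}{2(n-1)!}+(\text{terms of degree}\le n-2\text{ in }D).$$
Subtract its values at $mA$ and $mA-E$, then use (6) and (3):
$$\begin{aligned}
\chi(E,\mathcal O_E(mA))&=\frac{A^d\cdot E}{d!}\,m^d-\frac{(K_X+E)\cdot A^{d-1}\cdot E}{2(d-1)!}\,m^{d-1}+o(m^{d-1})\\
&=\frac{m^d}{d!}+\frac{d+1}{2(d-1)!}\,m^{d-1}+o(m^{d-1})\\
&=\binom{m+d}{d}+o(m^{d-1}).
\end{aligned}\tag{7}$$

### Step 4. Conclusion

Apply the Lemma to $Y$, the ample line bundle $L=A_Y$, and the open set $U$. Hypothesis (i) is (4) with $D=mA$. Hypothesis (ii) follows from (7), because for large $m$
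$$h^0(Y,L^m)\ge h^0(E,\mathcal O_E(mA))=\chi(E,\mathcal O_E(mA)).$$
Hence $(Y,L)\cong(\mathbb P^d,\mathcal O(1))$.

By (7) again, the Hilbert polynomial of $\nu_*\mathcal O_Y/\mathcal O_E$ is $o(m^{d-1})$. This sheaf therefore vanishes at every point of codimension at most one, so $E$ is regular in codimension one. As a divisor in a smooth variety, $E$ is Cohen–Macaulay, so it is normal by Serre's criterion.

Thus $E=Y\cong\mathbb P^d$. Since $C\subset E$ and $E\cdot C=-1$, we have $\mathcal O_X(E)|_E\cong\mathcal O(-1)$. By (D), $X$ is the blow-up of a smooth projective variety at a point.

### The converse

Let $\varphi:X\to X'$ be the blow-up of a smooth projective variety at a point, and let $\lambda$ be a line in the exceptional divisor $E$. Since $\operatorname{Pic}X=\varphi^*\operatorname{Pic}X'\oplus\mathbb ZE$, the kernel of $\varphi_*:N_1(X)\to N_1(X')$ is $\mathbb R[\lambda]$. The map $\varphi_*$ sends $\overline{NE}(X)$ into $\overline{NE}(X')$, which contains no line. Hence $R=\mathbb R_{\ge0}[\lambda]$ is extremal.

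The ray is non-nef because $E\cdot\lambda=-1$. Finally, $K_X=\varphi^*K_{X'}+(n-1)E$, so every curve $C$ with class in $R$ satisfies $-K_X\cdot C=-(n-1)E\cdot C\ge n-1$. ∎

## Appendix. Castelnuovo's criterion

This is the classical proof of (D), as in [Ha, V.5.7], written for all $n\ge2$.

Choose a very ample divisor $B$ with $H^1(X,\mathcal O_X(B))=0$ and $\mathcal O_X(B)|_E\cong\mathcal O_E(r)$, where $r\ge2$. For $1\le j\le r$, consider
$$0\to\mathcal O_X(B+(j-1)E)\to\mathcal O_X(B+jE)\to\mathcal O_E(r-j)\to0.$$
By induction on $j$, we have $H^1(X,\mathcal O_X(B+jE))=0$, and all sections of $\mathcal O_E(r-j)$ lift.

In particular $M=B+rE$ has a section $\sigma$ with no zero on $E$. Since $|M|$ contains $|B|+rE$, it is base point free. It contracts $E$ to a point and embeds $X\setminus E$ in the complement of that point. Its Stein factorization is a morphism $\varphi:X\to X'$ onto a normal projective variety, with $\varphi(E)=\{p\}$ and $X\setminus E\cong X'\setminus\{p\}$.

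Let $I$ be the ideal sheaf of $E$. Lift a basis of $H^0(\mathcal O_E(1))$ to sections of $\mathcal O_X(M-E)$, and divide by $\sigma$. This gives functions
$$u_1,\dots,u_n\in(\varphi_*\mathcal O_X)_p=\mathcal O_{X',p}$$
that generate $I$ near $E$. Their monomials of degree $j$ form a basis of $H^0(I^j/I^{j+1})=H^0(\mathcal O_E(j))$. By induction, $H^0(\mathcal O_X/I^j)=k[u_1,\dots,u_n]/(u_1,\dots,u_n)^j$. The theorem on formal functions now gives $\widehat{\mathcal O}_{X',p}=k[[u_1,\dots,u_n]]$.

Thus $X'$ is smooth and $\mathfrak m_p\mathcal O_X=I$. So $\varphi$ lifts to a morphism $X\to\operatorname{Bl}_pX'$, which maps $E$ isomorphically onto the exceptional divisor by $(u_1:\dots:u_n)$. This morphism is bijective and birational, hence an isomorphism by Zariski's main theorem. ∎
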